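\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{formula}{Main Formula}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fT}{\mathfrak T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sE}{\mathsf E}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbf R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title{The integral $K$-theory class of the Verlinde bundles}
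\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type $A$ Verlinde bundles of all ranks, levels and weights are computed in the Grothendieck ring of the moduli stack of stable pointed curves, with no prime inverted. Over smooth curves, for every simple Lie algebra except $E_8$, the class is shown to be an integer polynomial in cotangent lines and exterior powers of pluricanonical bundles. In the stable range, the slope formula then gives the higher Chern classes in the Chow ring after inverting a set of primes which does not depend on the level.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The class of the Verlinde bundle}
We work over $\mathbb C$. Let $\mathbb V_{r,k}\to\cM_g$ be the bundle of level $k$ theta functions on the moduli spaces of rank $r$ bundles of Euler characteristic zero. Marian, Oprea and Pandharipande \cite{MOP} proved
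$$\frac{c_1(\mathbb V_{r,k})}{\operatorname{rank}\mathbb V_{r,k}}=\frac{r(k^2-1)}{2(k+r)}\,\lambda,$$
and found the first Chern class of the bundles of covacua over $\Mb_{g,n}$. The whole Chern character in $H^\star(\Mb_{g,n},\mathbb Q)$ was obtained in \cite{MOPPZ}. We compute the class of the bundle itself in the Grothendieck ring $K(\Mb_{g,n})$ of the stack. This class determines the invariants just mentioned. It also determines the Chern classes in the integral Chow ring, torsion included, and the action of the automorphism group of every stable curve.

Fix $r\geq1$ and $k\geq2$. Let $\mu_1,\dots,\mu_n$ be Young diagrams with at most $r$ rows and $k$ columns, and let
$$\cB\to\Mb_{g,n}$$
be the bundle of covacua \cite{TUY} of $\mathfrak{sl}_k$ at level $r$, with the transposed highest weights $\mu_i^t$. Every type $A$ bundle of covacua has this form. We have exchanged rank and level so that, for $n=0$, strange duality identifies $\cB|_{\cM_g}$ with $\mathbb V_{r,k}$. We assume
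$$\chi=\frac1k\sum|\mu_i|$$
is an integer, since otherwise $\cB=0$.

The formula uses an auxiliary torus $T$ with standard representation
$$\sE=t_1+\dots+t_{r+k-1}.$$
A \emph{color} is an $r$-element subset $I\subset\{1,\dots,r+k-1\}$. It splits $\sE$ as $\sE_I+\sE_{I^c}$. We fix a total order on the colors. For a stack $B$, let $K(B)_\loc$ be the localization of $K(B)[t_a^{\pm1}]$ at the classes $\Lambda_{-1}(V t^w)$, where $V$ is a vector bundle and $t^w\neq1$ is a monomial. These classes are not zero divisors, so $K(B)\subset K(B)_\loc$. We write $\Exp=\sum_m\Sym^m$, with inverse $\Log$. The variables $z,q,t_a$ are treated as line bundles, and
$$\zeta=(-1)^kz .$$
Three kinds of local series enter. None depends on $g$ or $n$.

\smallskip
(i) \emph{The line.} For a symmetric Laurent polynomial $\phi$ in $r$ variables, set
$$Z_I[\phi]=\sum_{d\in\mathbb N^I}\zeta^{|d|}\,\phi\big((t_aq^{d_a})_{a\in I}\big)\prod_{a\in I}\frac{t_a^{kd_a}\,q^{k\binom{d_a}2}}{\prod\limits_{b\in I}\prod\limits_{j=0}^{d_b-1}\big(1-q^{d_a-j}\frac{t_a}{t_b}\big)\prod\limits_{b\notin I}\prod\limits_{j=1}^{d_a}\big(1-q^{j}\frac{t_a}{t_b}\big)},$$
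$$\mathsf F_I(z,q)=(1-q)\Log Z_I[1],\qquad \mathsf R_I[\phi](z,q)=Z_I[\phi]\,/\,Z_I[1].$$

(ii) \emph{The node.} The group $H=\mathbb G_m^2\rtimes\mathbb Z/2$ acts on $\mathsf O=\mathbb C[x,y]/(xy)$, scaling $x,y$ by $q_1,q_2$ and exchanging them. Let $\sigma$ be the sign character, and write $q_1q_2$ for the character of the monomial $xy$. For $U=\mathbb C^N$, let
$$W_N=\{(X,Y)\in\operatorname{End}(U)^2: XY=YX=0\},$$
where the entries of $X,Y$ transform as $x,y$. Its coordinate ring is given in \eqref{str} below. As characters of $H\times T$, set
$$Y_I=\sum_N\zeta^N\Big(\mathbb C[W_N]\otimes(\det U)^k\otimes\Sym\big(U^\vee\sE_I+\sigma\, U\sE_{I^c}^\vee\big)\Big)^{GL(U)},$$
$$\mathsf N_I=\frac{\Log Y_I-\mathsf F_I(z,\sigma)\,\mathsf O}{1-q_1q_2}.$$

(iii) \emph{The edge.} Summing over $r$-element subsets $S\subset\{1,\dots,2r\}$, define the polynomial
$$\mathsf K=\xi_{r+1}\cdots\xi_{2r}\sum_S\frac{\prod_{j\notin S}\xi_j^{k-1}\ \prod_{i\in S}\prod_a(1-\xi_i/t_a)}{\prod_{i\in S,\,j\notin S}(1-\xi_i/\xi_j)}.$$
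Apply $\mathsf R_I(z,q_1)$ to its first $r$ variables and $\mathsf R_J(z,q_2)$ to the last $r$, and set
$$\mathsf G_{IJ}(z,q_1,q_2)=\zeta^r\,\frac{(\mathsf R_I\otimes\mathsf R_J)[\mathsf K]}{1-q_1q_2},\qquad I<J.$$

We will show that the coefficients of $\mathsf F,\mathsf R,\mathsf N,\mathsf G$ only have denominators of the kind allowed in $K_\loc$. They can therefore be evaluated on line bundles.

Let $\pi:C\to\Mb_{g,n}$ be the universal curve, with dualizing sheaf $\omega$, Hodge bundle $\mathbb E$ and cotangent lines $\LL_i$. Let $j$ be the restriction of $\pi$ to the locus of nodes, where the two cotangent lines define an $H$-torsor. For an even integer $\ell$, put $L=\omega_{\log}^{\ell}$ and
\begin{multline*}
\mathsf V_I=\zeta^{-r\chi(L)}\,\big(\det\R\pi_\star(L\otimes\sE_I)\big)^{-k}\prod_{a\in I,\,b\notin I}\frac{\Lambda_{-1}(\mathbb E\,t_a/t_b)}{1-t_a/t_b}\\
\cdot\Exp\Big(\R\pi_\star\mathsf F_I(zL^k,\omega)+j_\star\mathsf N_I\Big).
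\end{multline*}
A \emph{colored graph} $\Gamma$ is a stable graph with a color $I(v)$ at each vertex, such that the two ends of every edge $e$ have different colors $I(e)<J(e)$. A leg has the color of its vertex. There is a finite map
$$\iota_\Gamma:\Mb_\Gamma=\Big[\prod_v\Mb_{g(v),n(v)}\Big/\operatorname{Aut}\Gamma\Big]\to\Mb_{g,n}.$$

\begin{formula}
For all sufficiently large even $\ell$, the class $[\cB]\in K(\Mb_{g,n})$ is the coefficient of $\zeta^{-\chi}$ in
$$\sum_\Gamma\iota_{\Gamma\star}\Big(\prod_v\mathsf V_{I(v)}\ \prod_{i=1}^n\mathsf R_{I(i)}[s_{\mu_i}](z,\LL_i)\ \prod_e\mathsf G_{I(e)J(e)}(z,\LL'_e,\LL''_e)\Big).$$
\end{formula}

Here $s_\mu$ is the Schur polynomial. The group $\operatorname{Aut}\Gamma$ permutes the tensor factors, and negative terms are read as odd vector spaces. Only finitely many coefficients of each local series are needed, and the total does not depend on the $t_a$. Expanding in Laurent series and taking the constant term writes $[\cB]$ as a finite sum with integer coefficients.

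\subsection{Smooth curves and other Lie algebras}
Let $\mathsf{Taut}\subset K(\cM_{g,n})$ be the smallest subring which is closed under exterior powers and contains the $\LL_i^{\pm1}$ and all $\R\pi_\star\omega^m$, $m\in\mathbb Z$.

\begin{theorem}\label{taut}
Let $\mathfrak g$ be a simple Lie algebra other than $E_8$. For every level and all weights, the class of the bundle of covacua $\cB$ over $\cM_{g,n}$ lies in $\mathsf{Taut}$.
\end{theorem}

Let $v$ be the rank of $\cB$, $c$ the central charge, $\mathsf w_j$ the conformal weights, and $\Psi_j=c_1(\LL_j)$.

\begin{theorem}\label{chern}
For the bundles of Theorem \ref{taut} and $g\geq3i+1$,
$$c_i(\cB)=\binom vi\Big(\frac c2\,\lambda+\sum_j\mathsf w_j\Psi_j\Big)^i\quad\text{in}\quad CH^i(\cM_{g,n})\otimes\mathbb Z\Big[\frac1{(i+2)!}\Big].$$
In particular, the coefficients on the right lie in $\mathbb Z[1/(i+2)!]$.
\end{theorem}

The primes inverted depend on $i$ alone, although the denominator of the slope depends on the level. We make no claim for $E_8$, nor over the boundary outside type $A$.

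\textbf{Part I} proves the Main Formula. We write $\cB$ as a direct image from a Quot scheme and localize. The contributions are then evaluated by comparison with the line and the node. \textbf{Part II} proves Theorems \ref{taut} and \ref{chern}. Both parts rely on the vanishing of cohomology at small negative level, Lemma \ref{neg}.

\medskip
\noindent\textbf{Related work.}
The closest earlier results are the rational formulas of \cite{F, MOP, MOPPZ}, extended to vertex algebras in \cite{DGT}. Theorem \ref{chern} takes the rational formula as an input, while the Main Formula and Theorem \ref{taut} do not.

Quot schemes were applied to theta functions in \cite{MO}. The $K$-theoretic Verlinde/Grassmannian correspondence was proposed, and proved in rank two, by Ruan and Zhang \cite{RZ}. The series $Z_I$ are forms of the $I$-function of the Grassmannian with level. Our treatment of nodes follows the factorization method of \cite{Bh, NR, K}. The use of local cohomology, and the induction of Part II, follow Teleman--Woodward \cite{TW} and Halpern-Leistner \cite{HL}. Section \ref{fact} is a version for nodal families of Okounkov's factorization lemma \cite{Ok}, proved by a restriction method like that of \cite{Ri}. The cancellation of an Euler class in Section \ref{graph} is modelled on \cite{T2}.

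\section*{Part I: Stable curves}

\section{Torsion-free sheaves}

\subsection{The local model}
For a projective family of pointed nodal curves $C\to B$, let $\nu:\fM\to B$ be the stack of torsion-free sheaves $F$ of rank $r$ on each component. Set
$$\Theta=(\det\R\pi_\star F)^{-1},\qquad \cL=\Theta^k\otimes\bigotimes_iS_{\mu_i}F_{p_i}.$$
Scalars act trivially on $\cL$ exactly when $\chi(F)=\chi$.

Let $\mathcal W_r$ be the variety of maps $X:U_2\to U_1$, $Y:U_1\to U_2$ between two $r$-dimensional spaces with $XY=YX=\epsilon$, a variable scalar. Over the curve $xy=\epsilon$ it carries the module
$$U_1[x]\oplus U_2[y],\qquad xu_2=Xu_2,\quad yu_1=Yu_1.$$
This family is versal \cite{Fa}. Thus $\fM$ is, locally in the smooth topology, a fiber product of copies of $\mathcal W_r$, one for each node. The map $\epsilon$ is flat, its fiber $W_r$ over $0$ is reduced, and
\begin{equation}\label{str}
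\mathbb C[W_r]=\bigoplus_{l(\alpha)+l(\beta)\leq r}(S_{\alpha,\beta}U_1)^\vee\otimes S_{\alpha,\beta}U_2,
\end{equation}
see \cite{St, Fa}. Here $S_{\alpha,\beta}$ has highest weight $(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$, and $l$ counts rows. The summand has bidegree $(|\alpha|,|\beta|)$ and is generated by a product of minors. The variety $\mathcal W_r$ is normal and spherical, so it has rational singularities. In particular $\fM\to B$ is flat with Cohen--Macaulay fibers.

\subsection{Normalizing a node}
Suppose a node persists over $B$. Let $C'$ be the normalization there, with preimages $p',p''$. Let $P\to\fM(C')$ be the Grassmann bundle of sequences
$$0\to\cS\to F'_{p'}\oplus F'_{p''}\to\cQ\to0,\qquad\operatorname{rank}\cS=r.$$
Taking the kernel $F$ of $F'\to\cQ$ on $C$ defines a map $f:P\to\fM(C)$, with
\begin{equation}\label{theta}
\chi(F)=\chi(F')-r,\qquad f^\star\Theta=\Theta\otimes\det\cQ .
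\end{equation}
Let $D'$ and $D''$ be the divisors where $\cS\to F'_{p'}$ and $\cS\to F'_{p''}$ degenerate. Then $\cO(-D')=\det F'_{p''}\otimes\det\cQ^{-1}$.

\begin{lemma}\label{tri}
The map $f$ is proper. The direct images $\R f_\star\cO_{D'}$ and $\R f_\star\cO_{D''}$ are canonically the same sheaf $\mathcal Z$, and the two restriction maps give an exact triangle
$$\cO_{\fM}\to\R f_\star\cO_P\xrightarrow{\ \rho'-\rho''\ }\mathcal Z .$$
\end{lemma}

\begin{proof}
A point of $P$ over $F$ is determined by the subsheaf $F'(-p'-p'')\subset F$. In the local model, this subsheaf is $(A_1\oplus xU_1[x])\oplus(A_2\oplus yU_2[y])$ with
$$\operatorname{im}X\subset A_1\subset\ker Y,\qquad\operatorname{im}Y\subset A_2\subset\ker X,\qquad\dim A_1+\dim A_2=r.$$
So $f$ is proper, and $P$ is locally the disjoint union, over $h=\dim A_1$, of the vector bundles
$$P_h=\Hom(U_2/A_2,A_1)\oplus\Hom(U_1/A_1,A_2)$$
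on products of two Grassmannians. The divisors $D'$ and $D''$ are cut out by the two determinants.

By the Cauchy formula and Borel--Weil, $\cO_{P_h}$ has no higher cohomology. Its sections are the summands of \eqref{str} with $l(\alpha)\leq h\leq r-l(\beta)$. Both $D'\cap P_h$ and $D''\cap P_{h-1}$ retain the summands with $l(\alpha)<h\leq r-l(\beta)$. For fixed $(\alpha,\beta)$, the map $\rho'-\rho''$ is therefore the cochain complex of an interval, which proves exactness.

The identification of the two direct images is canonical. Indeed, both divisors have a dense open subset mapping isomorphically to the locus of sheaves with stalk $\cO^{r-1}\oplus\mathfrak m$.
\end{proof}

\begin{proposition}\label{van}
Let $C$ be a pointed nodal curve, possibly disconnected. Let the $\mu_i$ be dominant weights of $GL_r$ whose first and last entries differ by at most $k$. Then $\R\Gamma(\fM(C),\cL)$ is finite-dimensional and lies in degree $0$.
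\end{proposition}

\begin{proof}
For $SL_r$-bundles on a smooth curve this is Teleman's theorem \cite{T1}. A Hecke modification at a new point gives the same statement for any fixed determinant $\delta$, at the cost of a further weight $(k,\dots,k,0,\dots,0)$. The tensor product map $\Bun^\delta\times\operatorname{Jac}\to\Bun_{GL_r}^{\deg\delta}$ splits off the structure sheaf, and $\cL$ is ample along the Jacobian. Since only one degree has trivial central character, the smooth case follows.

Now induct on the number of nodes. We have
$$\R\Gamma\big(\operatorname{Gr}(r,A\oplus A'),\det\cQ^m\big)=\bigoplus_{\gamma\subset(m^r)}S_\gamma A\otimes S_{\gamma^c}A',$$
with $\gamma^c$ the complementary diagram. Take $m=k$ and $m=k-1$. By induction, $f^\star\cL$ and $f^\star\cL(-D')$ have finite-dimensional cohomology in degree $0$. The same then holds for $\cL\otimes\mathcal Z$, and $\rho'$ is surjective on sections. It remains to see that $\rho'-\rho''$ is surjective.

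Scale $F'_{p'}$ by $s\in\mathbb G_m$. This acts on $(P,f^\star\cL)$, and covers tensor product by the line bundle glued from $\cO_{C'}$ by $s$. Through $D'$ and $D''$ we get two actions on $H^0(\cL\otimes\mathcal Z)$. At a general point of either divisor, the subsheaf of $F'$ generated by $F$ has colength one. The quotient line is a factor of $\det\cQ$. It lies at $p'$ for $D'$ and at $p''$ for $D''$, and the remaining factors of $\Theta$ depend only on $F$. The two actions thus differ by $s^{k}$. So all the maps $\rho'-s^k\rho''$ have the same rank, and for general $s$ they are surjective.
\end{proof}

\subsection{The theta section}

\begin{proposition}\label{sd}
Over $\Mb_{g,n}$, on the component $\chi(F)=\chi$ of $\fM$, there is a map $\nu^\star\cB\to\cL$. The induced map $\cB|_C\to H^0(\fM(C),\cL)$ is injective for every stable curve $C$, and bijective for smooth $C$.
\end{proposition}

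\begin{proof}
Let $V$ be the universal $SL_k$-bundle, and put
$$\mathcal D=(\det\R\pi_\star V)^{-1}\otimes(\det\R\pi_\star\cO)^k,\qquad\cL^\dagger=\mathcal D^r\otimes\bigotimes S_{\mu_i^t}V_{p_i}.$$
The direct image of $\cL^\dagger$ is $\cB^\vee$, over any family of stable curves \cite[Theorem 1.7]{BF}.

We claim $(\det\R\pi_\star(F\otimes V))^{-1}\cong\Theta^k\boxtimes\mathcal D^r$. By normality we may restrict to locally free $F$. The ratio of the two sides is trivial on the fibers $\Bun_{SL_k}(C)$ with $C$ smooth. Since $\Bun_{SL_k}$ is smooth over the base with irreducible fibers, the ratio is pulled back from $\fM$. Setting $V=\cO^k$ shows that it is trivial.

A complex $d:K^0\to K^1$ of rank $m\geq0$ has a natural map $\det K^0\otimes(\det K^1)^{-1}\to\Lambda^mK^0$, given by the maximal minors of $d$. Apply this to $\R\pi_\star(F\otimes V)$, evaluate at the markings, and project:
$$\det\R\pi_\star(F\otimes V)\to\Lambda^{k\chi}\Big(\bigoplus F_{p_i}\otimes V_{p_i}\Big)\to\bigotimes S_{\mu_i}F_{p_i}\otimes S_{\mu_i^t}V_{p_i}.$$
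We obtain a section $\theta$ of $\cL\boxtimes\cL^\dagger$, hence the required map. For a smooth pointed curve, $\theta$ is a perfect pairing. This is parabolic strange duality \cite{MO, Ou}.

Let $C$ be nodal. Restrict to vector bundles, glued from the normalization by isomorphisms $\varphi$ for $F$ and $\psi$ for $V$ at each node. Then $\theta$ is obtained from the corresponding section on the normalization by applying $\Lambda^{rk}(\varphi\otimes\psi,-1)$ at each node. We have
$$\Lambda^\bullet(\varphi\otimes\psi)=\bigoplus_{\gamma\subset(k^r)}S_\gamma\varphi\otimes S_{\gamma^t}\psi.$$
Choose a diagram $\gamma$ at each node. The corresponding Peter--Weyl component of $\theta$ in $\varphi$ has type $\gamma^t$ in $\psi$. On the multidegree fixed by the sizes of the diagrams, it is a nonzero multiple of the product of the theta sections of the normalized components, with $\gamma,\gamma^c$ at the preimages of each node. Hence it is a perfect pairing.

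On the other side, Peter--Weyl in $\psi$ is the factorization of $\cB^\vee|_C$ over the weights of level at most $r$ \cite{TUY}. Each such weight is some $\gamma^t$. So a vector of $\cB|_C$ which kills $\theta$ vanishes in every summand.
\end{proof}

\section{The Quot scheme}

\subsection{Negative level}
Let $G$ be a connected reductive group with simply connected derived group. Let $C\to Y$ be a family of smooth projective curves, and $\nu:\Bun_G\to Y$ the stack of bundles. We use the same letter for a representation $V$ and its associated bundle. A line bundle on $\Bun_G$ has a level on each simple factor of $G$. For $\mathcal G$ a perfect complex on $C$, the level of $(\det\R\pi_\star(V\otimes\mathcal G))^{-1}$ is the Dynkin index of $V$ times the rank of $\mathcal G$.

\begin{lemma}\label{neg}
Let $\cE$ be a tensor product of a line bundle, evaluation bundles $V_p$, and Schur functors of complexes $\R\pi_\star(V\otimes\mathcal G)$. Suppose that on some simple factor the level $m$ of the line bundle satisfies $-h^\vee<m<0$. Then $\R\nu_\star\cE=0$.
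\end{lemma}

\begin{proof}
A product of Schur functors is a summand of the direct image, along some $C^j\to Y$, of a product of evaluation bundles and a perfect complex from $C^j$. Replacing $Y$ by $C^j$, we may assume only evaluation bundles occur.

Locally on $Y$, choose a section disjoint from the evaluation points. Consider the Hecke correspondence at that section bounded by the coroot of the highest root of the given factor. Both projections have as fiber the projective cone $X$ over the adjoint variety. The canonical bundle of the adjoint variety is $\cO(1-h^\vee)$. Hence $\R\Gamma(X,\cO)=\mathbb C$ and $\R\Gamma(X,\cO(m))=0$. Pulling $\cE$ back by one projection preserves its cohomology, and pushing it forward by the other gives zero.
\end{proof}

\subsection{Removing the noninjective maps}
Put $E=L\otimes\sE$. The complex $\R\Hom(F,E)$ on $\fM$ is perfect of amplitude $[0,1]$, being dual to $\R\pi_\star(F\otimes E^\vee\otimes\omega)[1]$. Let $\fT\to\fM$ be its derived total space. The injective maps form an open substack $Q\subset\fT$. This is the relative Quot scheme of $E$ with a virtual structure sheaf. For fixed $\chi(F)$, the map $\rho:Q\to B$ is projective.

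\begin{lemma}\label{remove}
Let $C$ be a smooth connected curve and $\Phi$ a product of evaluation bundles. Let $L$ be any line bundle of degree larger than a constant depending on $g,k,\Phi$. Then, for every value of $\chi(F)$, the local cohomology of $\Theta^k\otimes\Phi$ along $\fT\setminus Q$ vanishes. This remains true after an external product with a perfect complex on another stack.
\end{lemma}

\begin{proof}
Stratify $\fT\setminus Q$ by the rank $a\geq1$ and the degree of $K=\ker(F\to E)$, and write $\bar F=F/K\subset E$. For fixed $a$ the degree is bounded below and upper semicontinuous. The strata can therefore be added one at a time, each closed in an open substack, and it suffices to treat one of them.

The stratum is the vector bundle stack $\R\Hom(\bar F,K)[1]$ over the product of $\Bun_{GL_a}$ with the derived Quot scheme of $\bar F\subset E$. Its normal complex and its fiberwise linear functions are
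$$\cN=\R\Hom(K,E/\bar F),\qquad\cN'=\R\Hom(K,\bar F\otimes\omega).$$
Along such a stratum of a quasi-smooth stack, the local cohomology sheaf of $\cO$ has an exhaustive filtration with graded pieces $\Sym^j\cN\otimes\det\cN$, up to shift. See \cite[Section 5]{HL}, and \cite[Chapter 9]{GR} for general closed immersions. We must therefore consider the cohomology of
\begin{equation}\label{piece}
\Theta^k\otimes\det\cN\otimes\operatorname{gr}\Phi\otimes\Sym^j\cN\otimes\Sym^{j'}\cN'
\end{equation}
on the product. The scalars of $K$ act on $\cN$ and $\cN'$ with weight $-1$. So only finitely many $(j,j')$ contribute, uniformly on all quasi-compact open subsets, and it suffices to show that each term \eqref{piece} is acyclic. Note that $E/\bar F$ has rank $k+a-1$.

If $a\geq2$, the level of $\Theta^k\otimes\det\cN$ on $SL_a$ is $k-(k+a-1)=1-a$, and Lemma \ref{neg} applies.

If $a=1$, the weight of $\Theta^k\otimes\det\cN$ is
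$$-k\chi(K)-\chi(K,E/\bar F)=k(g-1)-\chi(E/\bar F)\leq k(g-1)-k\chi(L),$$
because $E$ is semistable. For $\deg L$ large, all weights of \eqref{piece} are negative.

Both arguments are unaffected by an external factor.
\end{proof}

The choice $\dim\sE=r+k-1$ is what makes both cases work in every degree. This is needed on reducible curves, where all multidegrees occur.

At a persistent node, duality for $C'\to C$ and the sequence $0\to F'(-p'-p'')\to F\to\cS\to0$ give a triangle
\begin{equation}\label{hom}
\R\Hom_C(F,E)\to\R\Hom_{C'}(F',E)\to\cS^\vee\otimes\sE .
\end{equation}
Here $L$ is trivial at the node, and $\omega$ is trivialized by the residue at $p'$. Thus $\fT\times_\fM P$ is the derived zero locus of a section of $\cS^\vee\otimes\sE$ on $\fT(C')\times_{\fM(C')}P$. A map from $F$ is injective exactly when the map from $F'$ is.

\begin{proposition}\label{quot}
For large $\ell$ and $\chi(F)=\chi$, we have $\cB\cong\R\rho_\star\cL$ over $\Mb_{g,n}$, with trivial $T$-action.
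\end{proposition}

\begin{proof}
Fix a stable curve $C$. Apply Lemma \ref{tri} at all nodes, use the Koszul complexes of \eqref{hom}, and push forward along the Grassmannians. The local cohomology of $\cL$ along $\fT\setminus Q$ is then built from finitely many local cohomology groups on the normalization, with insertions $\Phi$ independent of $\ell$. These vanish by Lemma \ref{remove}, applied one component at a time. There are finitely many topological types, so one $\ell$ serves all $C$.

Since $\cL$ has scalar weight zero, only the constant functions on the fibers of $\fT\to\fM$ contribute to its cohomology. Hence
$$\R\Gamma(Q,\cL)=\R\Gamma(\fT,\cL)=\R\Gamma(\fM(C),\cL).$$
By Proposition \ref{van}, the perfect complex $\R\rho_\star\cL$ is a vector bundle. By Proposition \ref{sd}, it receives an invariant map from $\cB$ which is injective on all fibers and generically bijective.
\end{proof}

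\section{Factorization}\label{fact}

\subsection{The localized ring}\label{ring}
Our base stacks are smooth quotients of quasi-projective schemes by linearized actions of linear groups. The ring $K(B)_\loc$ embeds in the Laurent series ring for any ordering of the monomials $t^w$.

If $X\to B$ is projective, a bundle $V=V(m)\otimes\cO(-m)$ on $X$ is a subquotient of a bundle from $B$. Hence $\Lambda_{-1}(Vt^w)$ divides a denominator from $B$, and direct images extend to $K_\loc$. Taking $S_m$-invariants also extends, by finite generation of invariants. The power operations $\alpha\mapsto\alpha^{\otimes m}\in K(B\times BS_m)$ are multiplicative and take denominators to denominators. So they, and $\Exp$, extend to $K_\loc$ compatibly with all the expansions.

\subsection{Natural sheaves}
Consider families $C\to B$ of $n$-pointed nodal curves, not necessarily proper or connected. A family is \emph{versal} if $B$ is smooth and the smoothing parameters of the nodes of each fiber are part of a coordinate system. A morphism of versal families is a map $B'\to B$ with an \'etale map $C'\to C\times_BB'$ respecting the markings. We allow $C$ to carry a locally constant color. We also allow the markings to be labelled only up to a finite group $\Pi$.

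A \emph{natural sheaf} is a coherent sheaf on the relative symmetric power $C^{(N)}$ of each versal family, compatible with morphisms. Compatibility is required on the open set of cycles whose support, together with the markings, is mapped injectively. A \emph{natural class} is an element of the Grothendieck group of natural sheaves.

Stratify $C^{(N)}$ by the multiplicities and colors at the markings, the nodes and the other points. The \emph{model} of a stratum $\Sigma$ is a disjoint union of curves over the space of smoothing parameters. It has one curve $xy=\epsilon_i$ for each node in the support, one marked line for each marking, and one line for each remaining point. Let $H_\Sigma$ be the group of linear automorphisms of the model which preserve the multiplicities. It is a product of copies of $H$ and $\mathbb G_m$, extended by permutations. Tangent frames form an $H_\Sigma$-torsor over $\Sigma$.

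Near a point of $\Sigma$, every natural sheaf or map is a flat pullback from the model. So natural sheaves form an abelian category. The \emph{character} of a natural sheaf at $\Sigma$ is the $H_\Sigma$-module of its derived sections over $\epsilon=0$, on the component $\prod C_i^{(N_i)}$ of the model with the given multiplicities.

\begin{lemma}\label{rigid}
\begin{itemize}
\item[(i)] If the characters of a natural class vanish at all strata outside a closed union of strata $Z$, the class is a combination of natural sheaves supported on $Z$.
\item[(ii)] For the universal curve over $\cM_{g,n}$, the direct image of a natural sheaf lies in $\mathsf{Taut}$.
\end{itemize}
\end{lemma}

\begin{proof}
A natural sheaf on a reduced stratum $\Sigma$ has constant rank, so is locally free. Deform the curve to its tangent cones at the markings and along the cycle. In coordinates, substitute $w=\tau w'$ at a smooth point, and $(x,y,\epsilon)=(\tau x',\tau y',\tau^2\epsilon')$ at a node. The new family is versal and independent of the coordinates. At $\tau=0$ it is the model twisted by the torsor of frames. We obtain a $\mathbb G_m$-equivariant bundle on $\Sigma\times\mathbb A^1$. In other words, the sheaf has a natural filtration whose graded bundle is associated to a representation of $H_\Sigma$.

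For (i), suppose the class is supported on a closed union $Z'\supsetneq Z$. Choose a stratum $\Sigma\not\subset Z$ which is open in $Z'$. Filter by powers of the ideal of $Z'$ and use the preceding paragraph. On $\Sigma$, the class is then associated to a virtual representation $\varrho$. Scaling contracts the model, so $Z'$ meets $\prod C_i^{(N_i)}$ only in $\Sigma$. The character at $\Sigma$ is therefore $\varrho$ times an invertible series in the scaling weight, and $\varrho=0$.

It follows that the positive and negative parts of the class have the same Jordan--H\"older factors on $\Sigma$. A natural subsheaf on $\Sigma$ has a largest extension, which is natural. An isomorphism on $\Sigma$ is handled by extending its graph. Hence the class is supported on $Z'\setminus\Sigma$, and we induct.

For (ii), $H_\Sigma$ is a product of $\mathbb G_m^n$ and groups $\mathbb G_m\wr S_j$. Push a line bundle $\boxtimes\,\omega^{m_i}\otimes\bigotimes\LL_i^{a_i}$ forward along the finite map from a power of $C$ onto $\overline\Sigma$, and take a multiplicity space for the permutations preserving it. The bundle of each irreducible representation of $H_\Sigma$ is the restriction of such a natural sheaf. By the induction above, these sheaves span all natural classes on smooth curves. Their direct images are products of Schur functors of the $\R\pi_\star\omega^m$ and powers of the $\LL_i$.
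\end{proof}

\subsection{The vertex}
Let $C\to B$ be a colored versal family, and write $E=E_I\oplus E_{I^c}$ according to the color. Let $\rho:\Quot_N\to B$ parametrize sequences $0\to F\to E_I\to\tau\to0$ with $\tau$ of length $N$. It carries the vector bundles
$$U=\pi_\star\tau,\qquad\mathsf A=\pi_\star(\tau\otimes E_{I^c}^\vee\otimes\omega).$$
For the curve $xy=\epsilon$, the scheme $\Quot_N$ is the stable locus of $\mathcal W_N\times\Hom(\sE_I,U)$ modulo $GL(U)$. So $\Quot_N$ is flat of relative dimension $rN$. For projective $C$ this is the expected dimension. Since $\fM$ is Cohen--Macaulay, the derived structure on $\Quot_N$ is then trivial.

\begin{proposition}\label{vertex}
The coefficients of $\mathsf F_I$, $\mathsf R_I[\phi]$ and $\mathsf N_I$ lie in $K(B\mathbb G_m)_\loc$ and $K(BH)_\loc$. If $C\to B$ is projective and $\Phi$ is a virtual representation of $GL_r^n\rtimes\Pi$, then
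\begin{multline*}
\sum_N\zeta^N\,\R\rho_\star\frac{(\det U)^k\,\Phi(F_{p_1},\dots,F_{p_n})}{\Lambda_{-1}\mathsf A}\\
=\Exp\Big(\R\pi_\star\mathsf F_I(zL^k,\omega)+j_\star\mathsf N_I\Big)\cdot\Big(\bigotimes_i\mathsf R_{I(i)}(z,\LL_i)\Big)[\Phi].
\end{multline*}
\end{proposition}

\begin{proof}
Use a separate copy of the variables $t_a$ for each color, and expand in the ratios $t_a/t_b$ with $a\in I$, $b\notin I$. Then $1/\Lambda_{-1}\mathsf A=\Sym\mathsf A$. After pushing forward to $C^{(N)}$, each coefficient on the left is a natural class. The sign in $\zeta$ places $(\det U)^k$ in parity $kN$. With this convention, the character on a model is the tensor product of the characters of its components, equivariantly for permutations.

On a marked line, the fixed points are $F=\bigoplus t_aw^{d_a}L$. The localization formula, with tangent space $\Hom(F,\tau)$, gives the character $Z_I[\phi]$. On an unmarked line it gives $Z_I[1]$ with $z$ replaced by $zq^{k\ell}$.

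On the node, the total space of $\mathsf A^\vee$ is the GIT quotient, with polarization $\det U$, of
$$\mathcal W_N\times\Hom(\sE_I,U)\times\Hom(U,\sigma\sE_{I^c}).$$
The graded ring of semi-invariants has rational singularities by Boutot's theorem \cite{Bo}. So does the total space of $(\det U)^{-1}$ over the quotient, which is proper and birational over the spectrum of that ring. Hence the cohomology of $(\det U)^k$ consists of the semi-invariants. Setting $\epsilon=0$ gives the character $Y_I$.

The right side also defines natural classes, provided the coefficient of each monomial in $z,t$ in the local series is a finite virtual representation. A term $z^d\mathcal G$ is placed on the diagonal of $C^{(d)}$, and products are formed by adding cycles. The character of $\mathsf F_I$ is $\mathsf F_I/(1-q)$ on a line and $\mathsf F_I(z,\sigma)\mathsf O$ on a node. The character of $\mathsf N_I$ on a node is $(1-q_1q_2)\mathsf N_I$. So the definitions of $\mathsf F,\mathsf N,\mathsf R$ say precisely that the two sides have the same characters.

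We prove finiteness by induction on $N$, first without markings. Truncate $\mathsf F_I$ and $\mathsf N_I$ below $z^N$. In degree $N$, the characters of the two sides agree on all models with at least two components. By Lemma \ref{rigid}, the difference is supported on the small diagonal. Its character on the line is then a Laurent polynomial divided by $1-q$, so the next coefficient of $\mathsf F_I$ is finite. Once that coefficient is included, the difference is supported at the nodes, so the next coefficient of $\mathsf N_I$ is finite. With one marking $p$ and $\mathsf R_I$ truncated, the difference is supported on the cycle $Np$, so the next coefficient of $\mathsf R_I$ is finite. Lemma \ref{rigid} with $Z=\emptyset$ now proves the identity as an expansion.

Each coefficient of $Z_I[\phi]$ or $Y_I$ in $z$ is the character of a finite complex of finitely generated modules over a ring of $GL(U)$-invariants. That ring is generated by traces, on which $T$ acts trivially, and by matrix coefficients of weights $t_a/t_b$. Consequently the coefficients of $\mathsf F,\mathsf N,\mathsf R$ are rational, with two kinds of factors in the denominator. The first kind is free of $t$, and the second is allowed in $K_\loc$. By finiteness, the first kind cancels.

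Finally, twisting $\tau$ by a relatively ample bundle shows that $\mathsf A$ is, color by color, a subquotient of $V\otimes\sE_I\otimes\sE_{I^c}^\vee$ with $V$ from $B$. Both sides are thus expansions of elements of $K(B)_\loc$, and these are equal. Each factor of the denominators involves the ratios of a single color only, so we may identify the copies of $t_a$.
\end{proof}

\section{The graph sum}\label{graph}

\subsection{Localization}
Let $X\subset\mathbb P(\bigoplus V_wt^w)$ be invariant and locally closed over $B$. Where the components $w\neq w'$ are both nonzero, $\cO$ is a subquotient of $V_w\otimes V_{w'}^\vee t^{w-w'}$, so $\Lambda_{-1}$ of this bundle vanishes. By the localization sequence, the equivariant Grothendieck groups of coherent sheaves on $X^T$ and on $X$ agree after localization. No integer is inverted here. The resulting class on the fixed locus is compatible with proper direct image, open restriction and Gysin pullback.

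Apply this to $Q$ over a projective versal family $C\to B$ of connected curves. A fixed point is a sum of subsheaves $F_a\subset t_aL$. It colors each component of the curve by the set of $a$ with $F_a\neq0$ there. The colors are locally constant on the smooth locus of a family. So $(Q^T)_{\rm red}$ maps to the disjoint union of the smooth stacks $B_\Gamma$ of curves with colored components. Summing over $\chi(F)$, we get
\begin{equation}\label{sum}
\sum\zeta^{-\chi(F)}\,\R\rho_\star\cL=\sum_\Gamma\iota_{\Gamma\star}X_\Gamma,\qquad X_\Gamma\in K(B_\Gamma)_\loc((z)).
\end{equation}
The classes $X_\Gamma$ are compatible with maps between versal bases.

\subsection{Restriction to a stratum}
The conormal bundle of $B_\Gamma\to B$ is $\mathsf C=\bigoplus_e\LL_e'\otimes\LL_e''$. Pull the family back to $B_\Gamma$. By the self-intersection formula, the fixed points with the tautological coloring contribute $\Lambda_{-1}\mathsf C\cdot X_\Gamma$. We compute this contribution in a second way.

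Normalize the nodes given by the edges of $\Gamma$, with $p'$ on the side of smaller color. Automorphisms of $\Gamma$ preserve this choice. The tensor product of the resolutions of Lemma \ref{tri} gives
$$[\cO_\fM]=\R f_\star\Big[\cO\Big(-\sum_eD'_e\Big)\Big].$$
By \eqref{theta} and \eqref{hom}, we may therefore pass to the Quot scheme of the normalized curve, inserting at each edge
$$\zeta^r\det F_{p''}\cdot\R\Gamma\big(\operatorname{Gr},\ \det\cQ^{k-1}\otimes\Lambda_{-1}(\cS\otimes\sE^\vee)\big)=\zeta^r\,\mathsf K(F_{p'},F_{p''}).$$
The signs in $\zeta$ again record the parity of the determinant lines.

The fixed points in question are those in the open set where $F\to E_I$ is injective. This set is the derived vector bundle $\R\Hom(F,E_{I^c})$ over $\Quot_N$. By Serre duality,
$$[\R\Hom(F,E_{I^c})^\vee]=\sum_v(1-\mathbb E_v)\,\sE_{I(v)}\sE_{I(v)^c}^\vee+\mathsf A.$$
Moreover $\Theta=(\det\R\pi_\star E_I)^{-1}\otimes\det U$ and $\chi(F)=\chi(E_I)-N$. Proposition \ref{vertex} now gives
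\begin{equation}\label{euler}
\Lambda_{-1}\mathsf C\cdot X_\Gamma=\prod_v\mathsf V_{I(v)}\ \prod_i\mathsf R_{I(i)}[s_{\mu_i}]\ \prod_e\zeta^r(\mathsf R_{I(e)}\otimes\mathsf R_{J(e)})[\mathsf K].
\end{equation}

\subsection{Cancelling the Euler class}
First take $B=[\mathbb A^1/\mathbb G_m^2]$, the deformation stack of two projective lines meeting at a point. The vertex factors are invertible. So \eqref{euler} shows that $\mathsf G_{IJ}$ has coefficients in $K(B\mathbb G_m^2)_\loc$. The summand $X'_\Gamma$ of the Main Formula is therefore defined over any base, and \eqref{euler} reads
$$\Lambda_{-1}\mathsf C\cdot(X_\Gamma-X'_\Gamma)=0 .$$

Next take for $B$ the stack of pointed prestable curves with a very ample nonspecial line bundle of suitable degree. We construct a map
$$\Mb_\Gamma\times[\mathbb A^1/\mathbb G_m]\to B_\Gamma .$$
Let $h(v)$ be the position of $I(v)$ in the order of the colors. For each edge joining $v$ to $v'$ with $h(v)>h(v')$, blow up the corresponding point of $C_v\times\{0\}$ in $C_v\times\mathbb A^1$. Let $R_e$ be the exceptional curve. Twist the pullback of $\omega_{\log}^m$, $m\gg0$, by
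$$h(v)\cdot(\text{fiber over }0)-\sum_e\big(h(v)-h(v')\big)R_e.$$
These line bundles are relatively ample, and they agree on the two sections of each edge. Gluing the curves and taking a power of the line bundle gives the map. Over the open point, it is induced by a map $\Mb_{g,n}\to B$ of versal bases.

The Grothendieck ring of the source is $K(\Mb_\Gamma)[s^{\pm1}]$. Each blow-up twists one cotangent line, so $\mathsf C$ has pure nonzero weight in $s$. Hence $\Lambda_{-1}\mathsf C$ is not a zero divisor, before or after localization, and $X_\Gamma=X'_\Gamma$ there. Restricting to the open point gives $X_\Gamma=X_\Gamma'$ on $\Mb_\Gamma$. With \eqref{sum} and Proposition \ref{quot}, this proves the Main Formula. \qed

\begin{example}
As a check on the conventions, take $r=1$, $k=2$ and $u=t_1/t_2$. In the two cases below, the formula is already correct for $\ell=1$.

On $\Mb_{1,1}$ with the trivial weight, the two one-vertex graphs contribute $(1+\LL^{-2})/(1-u^{\pm1})$. Their sum is $1+\LL^{-2}$. Its first Chern class is $-2\lambda=\lambda-\frac14\delta_{\rm irr}$, as in \cite{MOP}.

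On $\Mb_{0,4}$ with four nontrivial weights, the one-vertex graph of color $\{1\}$ contributes
$$\frac1{1-u}\,\R\pi_\star\frac{L\otimes\omega}{1-u\omega},\qquad\text{of rank }\frac{1-3u}{(1-u)^3}\text{ and degree }\frac{1-4u}{(1-u)^4}.$$
For color $\{2\}$, replace $u$ by $u^{-1}$. Each of the six two-vertex graphs contributes $u^2/(1-u)^4$ times a point. The total has rank $1$ and degree $1$, as in \cite{F}.
\end{example}

\section*{Part II: Smooth curves}

\section{Other Lie algebras}

\subsection{Standard complexes}
We prove Theorem \ref{taut}, working over $\cM_{g,n}$. Let $G_0$ be the simply connected group of $\mathfrak g$, and $\mathcal D$ the level one line bundle on $\Bun_{G_0}$. Let $G\subset G_0$ be a Levi subgroup. Call a complex on $\Bun_G$ \emph{standard} if it is a tensor product of
\begin{itemize}
\item[(i)] a line bundle, which is a product of powers of $\mathcal D$, of the $\LL_i$, and of determinants of complexes $\R\pi_\star\big(V\otimes\omega^m(\sum a_ip_i)\big)$;
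\item[(ii)] Schur functors of these complexes, and evaluation bundles $V_{p_i}$.
\end{itemize}
Its levels are those of the factor (i). We call it \emph{admissible} if its level on each simple factor is greater than $-h^\vee$.

Let $\cE$ be admissible. Following \cite{TW}, we compare its direct images from a component $\Bun_G^d$ and from the semistable locus. A Harder--Narasimhan stratum of type $\xi$ has a smaller Levi subgroup $G'$ and nilradicals $\mathfrak u,\mathfrak u^-$. With $\cN=\R\pi_\star\mathfrak u^-[1]$, its local cohomology is filtered by shifted direct images of
$$\cE\otimes\det\cN\otimes\Sym^j\cN\otimes\Sym^{j'}(\R\pi_\star\mathfrak u[1])^\vee$$
from a semistable locus of $\Bun_{G'}$. The symmetric powers have negative $\xi$-weights, so finitely many $(j,j')$ contribute. If $k_a$ are the levels and $\xi_a$ the components of $\xi$ in the simple factors, the remaining weights are at most
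$$-\sum_a(k_a+h_a^\vee)|\xi_a|^2+O(|\xi|).$$
So finitely many $\xi$ contribute. We conclude:
\begin{itemize}
\item[$(\ast)$] For admissible $\cE$, the two direct images differ by a finite extension of direct images of standard complexes from semistable loci of smaller Levi subgroups.
\end{itemize}

\begin{proposition}\label{levi}
For every Levi subgroup $G\subset G_0$, including $G_0$, the direct image of a standard complex from the semistable locus of $\Bun_G^d$ is perfect, and its class lies in $\mathsf{Taut}$.
\end{proposition}

\begin{proof}
We induct on the semisimple rank. Suppose first that $G$ is a torus. The Picard group of $\Bun_G^d$ is generated by determinants of cohomology and by the Picard group of $\cM_{g,n}$ \cite{FV}. The latter is generated by $\det\mathbb E$ and the $\LL_i$, so $\mathcal D$ may be omitted.

A standard complex splits into standard complexes of pure weight, and only weight zero contributes. Parametrize the line bundles as $\cO(D_a)\otimes\omega_{\log}^{-m}$ with $m\gg0$. We may then compute on $\prod C^{(N_a)}$, which is a product of projective bundles over the Picard varieties. There, each complex in (i) has the class of an element of $\mathsf{Taut}$ plus a signed sum of bundles of sections over divisors built from the $D_a$. Expand the determinants and Schur functors, and push forward to $C^{(\sum N_a)}$. The result is a combination of natural sheaves with coefficients in $\mathsf{Taut}$, and Lemma \ref{rigid}(ii) applies.

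Now suppose $G$ is not a torus. For each simple factor, the smallest Dynkin index $d_0$ is less than $h^\vee$:
$$\begin{array}{c|cccccc}
&A,\,C&B,\,D&G_2&F_4&E_6&E_7\\\hline
d_0&1&2&2&6&6&12\\
h^\vee&\geq2&\geq5&4&9&12&18
\end{array}$$
Choose a representation $V$ of $G$ of index $d_0$ on one factor and trivial on the others. For $m\gg0$, the complex $K=\R\pi_\star(V\otimes\omega_{\log}^m)$ is a vector bundle on the semistable locus, say of rank $e$. The standard complexes
$$\Lambda^eK\otimes(\det K)^{-1}\qquad\text{and}\qquad\Lambda^eK^\vee\otimes\det K$$
are trivial on that locus, and have levels $d_0$ and $-d_0$.

So, without changing $\cE$ on the semistable locus, we can move each of its levels into $[-d_0,-1]$. It is then admissible, and its direct image from $\Bun_G^d$ vanishes by Lemma \ref{neg}. The Proposition follows from $(\ast)$ and the induction.
\end{proof}

By \cite{BF} and the vanishing theorem of \cite{T1}, $\cB^\vee$ is the derived direct image from $\Bun_{G_0}$ of an admissible standard bundle. Theorem \ref{taut} follows from $(\ast)$ and Proposition \ref{levi}, since $\mathsf{Taut}$ is closed under duals. \qed

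For $E_8$ the argument fails, because $d_0=60$ and $h^\vee=30$.

\subsection{The Chern classes}
We prove Theorem \ref{chern}. Put $\mathsf Z=\mathbb Z[1/(i+2)!]$ and $\kappa_j=\pi_\star c_1(\omega)^{j+1}$. By Theorem \ref{taut}, $c_i(\cB)$ is a polynomial over $\mathsf Z$ in the $\Psi$-classes and the classes $\operatorname{ch}_j(\R\pi_\star\omega^m)$ with $j\leq i$.

For a projective morphism of relative dimension one between smooth quasi-projective varieties, the degree $j$ part of Grothendieck--Riemann--Roch holds once the primes up to $j+2$ are inverted \cite{P}. Applying this to finite-dimensional approximations of the stack $\cM_{g,n}$, we find that $\operatorname{ch}_j(\R\pi_\star\omega^m)$ is a $\mathsf Z$-multiple of $\kappa_j$. Hence
$$c_i(\cB)=\mathsf P(\kappa,\Psi)\quad\text{in}\quad CH^i(\cM_{g,n})\otimes\mathsf Z,$$
for a polynomial $\mathsf P$ with coefficients in $\mathsf Z$.

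In rational cohomology, projective flatness and the slope formula \cite{MOP, MOPPZ} give
$$c_i(\cB)=\binom vi\Big(\frac c{24}\,\kappa_1+\sum_j\mathsf w_j\Psi_j\Big)^i.$$
For $g\geq3i+1$, the monomials of degree $i$ in $\kappa$ and $\Psi$ are linearly independent in $H^{2i}(\cM_{g,n},\mathbb Q)$ \cite{Lo, Bol}. So $\mathsf P$ is this polynomial. Since $\kappa_1=12\lambda$, Theorem \ref{chern} follows. \qed

\begin{thebibliography}{MOPPZ}
\bibitem[BF]{BF} P. Belkale, N. Fakhruddin, \emph{Triviality properties of principal bundles on singular curves}, Algebr. Geom. 6 (2019); arXiv:1509.06425.
\bibitem[Bh]{Bh} U. Bhosle, \emph{Generalised parabolic bundles and applications to torsionfree sheaves on nodal curves}, Ark. Mat. 30 (1992).
\bibitem[Bol]{Bol} S. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. 270 (2012).
\bibitem[Bo]{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).
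\bibitem[DGT]{DGT} C. Damiolini, A. Gibney, N. Tarasca, \emph{Vertex algebras of CohFT-type}, in Facets of Algebraic Geometry I, Cambridge Univ. Press, 2022.
\bibitem[F]{F} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564 (2012).
\bibitem[Fa]{Fa} G. Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. 304 (1996).
\bibitem[FV]{FV} R. Fringuelli, F. Viviani, \emph{The Picard group of the universal moduli stack of principal bundles on pointed smooth curves}, J. Topol. 15 (2022).
\bibitem[GR]{GR} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry}, Vol. II, Amer. Math. Soc., 2017.
\bibitem[HL]{HL} D. Halpern-Leistner, \emph{Remarks on $\Theta$-stratifications and derived categories}, arXiv:1502.03083.
\bibitem[K]{K} I. Kausz, \emph{A canonical decomposition of generalized theta functions on the moduli stack of Gieseker vector bundles}, J. Algebraic Geom. 14 (2005).
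\bibitem[Lo]{Lo} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. 5 (1996).
\bibitem[MO]{MO} A. Marian, D. Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. 168 (2007).
\bibitem[MOP]{MOP} A. Marian, D. Oprea, R. Pandharipande, \emph{The first Chern class of the Verlinde bundles}, Proc. Sympos. Pure Math. 90 (2015); arXiv:1308.4425.
\bibitem[MOPPZ]{MOPPZ} A. Marian, D. Oprea, R. Pandharipande, A. Pixton, D. Zvonkine, \emph{The Chern character of the Verlinde bundle over $\Mb_{g,n}$}, J. Reine Angew. Math. 732 (2017).
\bibitem[NR]{NR} M. S. Narasimhan, T. R. Ramadas, \emph{Factorisation of generalised theta functions I}, Invent. Math. 114 (1993).
\bibitem[Ok]{Ok} A. Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. 24 (2017).
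\bibitem[Ou]{Ou} R. Oudompheng, \emph{Rank-level duality for conformal blocks of the linear group}, J. Algebraic Geom. 20 (2011); arXiv:0805.1738.
\bibitem[P]{P} G. Pappas, \emph{Integral Grothendieck--Riemann--Roch theorem}, Invent. Math. 170 (2007).
\bibitem[Ri]{Ri} R. Rim\'anyi, \emph{Thom polynomials, symmetries and incidences of singularities}, Invent. Math. 143 (2001).
\bibitem[RZ]{RZ} Y. Ruan, M. Zhang, \emph{Verlinde/Grassmannian correspondence and rank 2 $\delta$-wall-crossing}, arXiv:1811.01377.
\bibitem[St]{St} E. Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra 75 (1982).
\bibitem[T1]{T1} C. Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998).
\bibitem[T2]{T2} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).
\bibitem[TW]{TW} C. Teleman, C. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009).
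\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).
\end{thebibliography}

\end{document}
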